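\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm{H}{\to}\mathrm{H}}
\newcommand{\PP}{\mathrm{P}{\to}\mathrm{P}}
\newcommand{\HP}{\mathrm{H}{\to}\mathrm{P}}
\newcommand{\PH}{\mathrm{P}{\to}\mathrm{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp David extension of circle conjugacies, and welding}
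\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a conjugacy between two expansive, piecewise smooth covering maps of the circle extends to a David homeomorphism of the disk. The criterion involves finitely many periodic points. When it holds, we compute the largest $p$ for which some extension has $\exp(pK)\in L^1$, and we show that this exponent is attained. For the conjugacy between $\bar z^d$ and the reflections in the sides of an ideal polygon it equals $2$. We also characterize the conjugacies that are welding homeomorphisms. These results sharpen the extension and welding theorems of Lyubich, Merenkov, Mukherjee, and Ntalampekos.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quasiconformal conjugacy cannot turn a repelling periodic point into a parabolic one. Ha\"issinsky \cite{Hai} showed that this can be done by a \emph{David homeomorphism}, that is, one whose dilatation $K$ satisfies $\exp(pK)\in L^1$ for some $p>0$. Lyubich, Merenkov, Mukherjee, and Ntalampekos \cite[Theorem 4.10]{LMMN} made a general tool of this idea. They gave conditions under which a conjugacy between two expansive, piecewise analytic coverings of the circle has a David extension to the disk. Their conditions are sufficient, and the exponent $p$ is not specified. Here we find the necessary and sufficient condition and the exact range of $p$, for a larger class of maps.

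We call an expansive covering map $f$ of the circle \emph{admissible} if it has the following two properties.
\begin{enumerate}[(A1)]
\item There is a finite set $F$ with $f(F)\subset F$ such that $f$ is $C^2$ off $F$. On the closure of each complementary arc, $f$ is $C^1$ with $f'\ne0$, and $f''\in L^r$ for some $r>1$.
\item Let $a$ be a periodic point and $R$ its first orientation-preserving return map. On each side of $a$, in terms of the distance $x$ from $a$, either
\[
R(x)=\lambda x+o(x)\qquad\text{or}\qquad R(x)=x+cx^{N+1}+O(x^{N+1+\varepsilon}),
\]
where $\lambda>1$ and $c,N,\varepsilon>0$. The side is called \emph{hyperbolic} with multiplier $\lambda$, or \emph{parabolic} of order $N$, respectively.
\end{enumerate}
Expansivity forces all one-sided multipliers to be at least $1$, so (A2) is a non-flatness condition at the neutral points. It is automatic for piecewise analytic maps. Thus the maps of \cite{LMMN} are admissible, their one-sided derivatives being non-zero as in the proofs there. So are the maps of Pomeau--Manneville type, for which $N$ need not be an integer. We do not assume the nested complex neighborhoods of \cite[(4.1)]{LMMN}.

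Throughout, $f$ and $g$ are admissible and $h$ is an orientation-preserving homeomorphism with $h\circ f=g\circ h$. Each side $a^\pm$ of a periodic point of $f$ has one of four types, according to whether $a^\pm$ and $h(a)^\pm$ are hyperbolic or parabolic. We define the \emph{profile} of $h$ at $a^\pm$ by
\[
\psi^\pm(s)=\begin{cases}
s\log\lambda_g/\log\lambda_f & (\HH),\\
sN_f/N_g & (\PP),\\
N_g^{-1}\log s & (\HP),\\
\exp(N_fs) & (\PH),
\end{cases}
\]
where the subscripts refer to the data of $f$ at $a^\pm$ and of $g$ at $h(a)^\pm$. The profile describes the growth of $-\log|h(a\pm e^{-s})-h(a)|$. We say that $h$ is \emph{balanced} if $\psi^+=\psi^-$ at every periodic point. We will see that all but finitely many periodic points have equal, linear profiles. Let $\rho_h(t)$ be the largest ratio of the lengths of the images of two adjacent arcs of length $t$.

\begin{thmx}[David extension]\label{A}
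The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $h$ has a David extension to $\D$.
\item $h$ is balanced and no side of a periodic point has type $\PH$.
\item $\rho_h(t)=O(\log(1/t))$ as $t\to0$.
\end{enumerate}
Moreover, $h$ is quasisymmetric if and only if it is balanced and all profiles are linear.
\end{thmx}

Condition (ii) is weaker than the hypothesis of \cite{LMMN}, since at a point of type $\HP$ the two multipliers may differ. They do, however, affect the exponent. Suppose that (ii) holds, and let $E$ be the set of points whose orbit contains a periodic point of type $\HP$. For $\xi\in E$, let $N(\xi)$ be the order of the parabolic point on which $h(\xi)$ lands, and put
\[
D(\xi)=\lim_{x\to0}\log\frac{|h(\xi+x)-h(\xi)|}{|h(\xi-x)-h(\xi)|}\quad(x>0),\qquad
p(\xi)=\frac{2}{N(\xi)\,(1+D(\xi)^2/\pi^2)}.
\]
The limit exists, and $p(\xi)$ takes finitely many values. At a periodic point,
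\begin{equation}\label{Dformula}
D=\frac1N\log\frac{c^-\log\lambda^+}{c^+\log\lambda^-},
\end{equation}
where $\lambda^\pm$ are the multipliers of $f$ and $c^\pm$ the coefficients of $g$ in (A2). If $g$ is $C^1$, then $|D|$ is constant along orbits.

\begin{thmx}[Sharp exponent]\label{B}
Suppose that $h$ has a David extension and is not quasisymmetric, and let $p>0$. Then $h$ has an extension $H$ with $\exp(pK_H)\in L^1(\D)$ if and only if
\[
p\le p_*:=\min_{\xi\in E}p(\xi).
\]
\end{thmx}

For instance, \cite[Theorem A]{LMMN} concerns an anti-holomorphic Blaschke product $f$ with an attracting fixed point in $\D$, and the map $g$ given by the reflections in the sides of an ideal polygon. This $g$ is $C^1$. Its return maps on the two sides of a vertex are a parabolic M\"obius map and its inverse, so $N=1$ and $c^+=c^-$. Hence $p_*=2$ for every such product and every polygon.

The same invariants decide the welding problem. Recall that $h$ is a \emph{welding homeomorphism} if $h=H_2^{-1}\circ H_1$ on the circle, where $H_1$ and $H_2$ map the interior and the exterior of $\D$ conformally onto the two sides of a Jordan curve.

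\begin{thmx}[Welding]\label{C}
The conjugacy $h$ is a welding homeomorphism if and only if it is balanced. In that case the welding curve is conformally removable, and hence unique up to M\"obius transformations.
\end{thmx}

Let us place these results among earlier work. The implication (iii)$\Rightarrow$(i) holds for every circle homeomorphism, by Chen--Chen--He \cite{CCH} and Zakeri \cite[Theorem 3.1]{Zak}; see \cite{KN} for a refinement. Luo and Ntalampekos \cite{LN} extended the theorem of \cite{LMMN} to piecewise quasiconformal maps, and Luo, Mj, and Mukherjee \cite{LMM} to Markov maps that need not be continuous. These extension theorems again give sufficient conditions, with an unspecified exponent. We do not treat the non-differentiable or discontinuous maps allowed there. A smooth version of the extension theorem was suggested in \cite[Remark 4.12]{LMMN}, and the welding theorem \cite[Theorem 5.1]{LMMN} assumes that the two sides of each periodic point have equal multipliers or equal orders.

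When $D=0$, the bound $p\le2/N$ reflects the sharp modulus of continuity of Onninen and Zhong \cite{OZ}, which is attained at a single point by an example of Campbell and Hencl \cite{CH}. Critical exponents for a single cusp were found by Koskela and Takkinen \cite{KT}. In Theorem~\ref{B} the singularities are dense and the boundary values are prescribed. The obstruction in Theorem~\ref{C} is a dynamical form of Oikawa's example \cite{Oik} of a homeomorphism with different power laws on the two sides of a point.

The necessary conditions come from a length--area estimate. For sufficiency we adapt the conformal elevator of \cite{LMMN}, replacing Koebe's theorem by a real distortion estimate. This shows that the Beurling--Ahlfors extension has bounded dilatation away from the tips of cones based at the points of $E$. We then replace it near each tip by a nearly extremal map. The last section shows that the criterion fails if one drops either (A2) or the invariance of $F$ in (A1).

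\section{Preliminaries on David homeomorphisms}

We identify the unit circle with $\T=\R/\Z$, and use the same letter for a circle map and its lift. The symbols $\lesssim$, $\asymp$, and $C$ involve constants that do not depend on the point, arc, or iterate under consideration. A map has \emph{bounded distortion} on an arc if it changes ratios of lengths of subarcs by a bounded factor.

\subsection{David maps}
For an orientation-preserving homeomorphism $H\in W^{1,1}_{\rm loc}$, the dilatation $K_H$ is the least function $K\ge1$ with $\|DH\|^2\le KJ_H$ a.e. A \emph{$p$-extension} of $h$ is a homeomorphism $H$ of $\overline\D$ that extends $h$, lies in $W^{1,1}_{\rm loc}(\D)$, and has $\exp(pK_H)\in L^1(\D)$. A \emph{David extension} is a $p$-extension for some $p>0$. Near the circle we lift $H$ by $z\mapsto e^{2\pi iz}$ to the upper half-plane, which does not affect $p$.

\begin{theorem}[{\cite{Dav}, \cite[Theorems 2.1, 2.2, 2.8]{LMMN}}]\label{david}
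A Beltrami coefficient on the sphere with exponentially integrable dilatation is the coefficient of a David homeomorphism of the sphere. Two David maps with the same coefficient on an open set differ there by postcomposition with a conformal map. The image of a circle under a David homeomorphism of the sphere is conformally removable.
\end{theorem}

The \emph{logarithmic coordinates} at $a\in\R$ in the source and at $b\in\R$ in the target are given by $z=a+e^{-s+i\theta}$ and $w=b+e^{-\tau+i\Theta}$, with $\theta,\Theta\in[0,\pi]$. They preserve the dilatation of a map. For $b=h(a)$, the boundary values of an extension become
\[
\varphi_a^\pm(s)=-\log|h(a\pm e^{-s})-h(a)|.
\]

\subsection{Two extension results}
The Beurling--Ahlfors extension \cite{BA} of $h$ is $H_0=u+iv$, where
\[
u=\frac1{2y}\int_0^y(h(x+t)+h(x-t))\,dt,\qquad v=\frac1{2y}\int_0^y(h(x+t)-h(x-t))\,dt.
\]
It is a homeomorphism of the closed upper half-plane and a $C^1$ diffeomorphism of the open one. For an interval $I$ and $M>1$, let
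\[
\omega_M(I)=\sup\{|h(I)|/|h(I')|: I'\subset I\text{ an interval},\ |I'|\ge|I|/M\}.
\]
We need the following form of the classical estimate; compare \cite{CCH}.

\begin{lemma}\label{BAlemma}
Let $I=[x-y,x+y]$. At the point $x+iy$ we have $u_x=|h(I)|/2y$, all of $|u_y|,|v_x|,|v_y|$ are at most $u_x$, and $K_{H_0}\le4\omega_4(I)$.
\end{lemma}
\begin{proof}
Put $\Delta_\pm=|h(x\pm y)-h(x)|$ and $A_\pm=y^{-1}\int_0^y|h(x\pm y)-h(x\pm t)|\,dt$. Then
\[
2y\,(u_x,v_x,u_y,v_y)=(\Delta_++\Delta_-,\ \Delta_+-\Delta_-,\ A_+-A_-,\ A_++A_-),
\]
and $|h(I)|/(2\omega_4(I))\le A_\pm\le\Delta_\pm$. Thus $\|DH_0\|^2\le4u_x^2$, and the Jacobian is $(\Delta_+A_-+\Delta_-A_+)/2y^2\ge u_x^2/\omega_4(I)$.
\end{proof}

\begin{theorem}[Daneri--Pratelli {\cite[Theorem B]{DP}}]\label{DP}
An $L$-bi-Lipschitz map from the boundary of the unit square into the plane extends to a $CL^4$-bi-Lipschitz map of the square, where $C$ is absolute.
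\end{theorem}

\section{Admissible covering maps of the circle}

Iterates of an admissible map are admissible, with $F$ replaced by a preimage of $F$. Passing to a common iterate of $f$ and $g$ changes neither the profiles nor $p_*$. We may also add any finite invariant set to $F$. So we assume that $f$ preserves orientation, that $F\neq\emptyset$, and that the periodic points in $F$ are fixed. With $\alpha=1-1/r$, the function $\log f'$ is $\alpha$-H\"older on each arc of $\T\setminus F$.

\subsection{Fundamental arcs}
On each side of a fixed point $a\in F$, take a backward orbit converging monotonically to $a$. Let $x_n$, $n\ge0$, be the distances of its points from $a$, and let $Y_n=Y_n^\pm(a)$ be the closed arc between the $n$-th point and the next. At the other points $a\in f^{-1}(F)$, define $Y_n^\pm(a)$ by pulling back $Y_n^\pm(f(a))$. We call these the \emph{fundamental arcs}, and set $U_a=\{a\}\cup\bigcup_{n,\pm}Y_n^\pm(a)$. We take the arcs $U_a$, $a\in f^{-1}(F)$, short and pairwise disjoint.

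At a fixed point there is $\gamma\in(0,1)$ such that
\begin{equation}\label{orbits}
\begin{aligned}
&x_n\asymp\lambda^{-n},&&|Y_n|\asymp x_n&&\text{on a hyperbolic side},\\
&x_n=(cNn)^{-1/N}(1+O(n^{-\gamma})),&&|Y_n|\asymp x_n/n&&\text{on a parabolic side}.
\end{aligned}
\end{equation}
The first line follows from $f(x)=\lambda x+O(x^{1+\alpha})$. The second follows by summing $x_{n+1}^{-N}-x_n^{-N}=cN+O(x_n^{\min\{\varepsilon,N\}})$.

\subsection{Distortion of inverse branches}
An \emph{inverse branch} on an arc $J$ is a continuous map $\Psi$ with $f^n\circ\Psi=\mathrm{id}$ for some $n$, and $\Psi(J)$ is a \emph{pullback} of $J$. If $J$ avoids $F$, so do its pullbacks. A \emph{cylinder of order $m$} is a component of $\T\setminus f^{-m}(F)$. Two cylinders are nested or disjoint, and pullbacks of a cylinder are cylinders of higher order. Since $f$ is conjugate to a linear map \cite[Section 3]{LMMN}, the maximal length $\varepsilon_m$ of a cylinder of order $m$ tends to $0$.

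\begin{theorem}[Ma\~n\'e \cite{Man}, {\cite[Theorem III.5.1]{dMvS}}]\label{mane}
Let $f$ be a $C^2$ covering of the circle of degree at least $2$ with $f'>0$, and let $U$ be open. Periodic orbits of sufficiently large period that avoid $U$ are hyperbolic repelling. If all periodic orbits avoiding $U$ are hyperbolic repelling, then there are $C>0$ and $\lambda>1$ such that $(f^n)'(x)\ge C^{-1}\lambda^n$ whenever $x,\dots,f^{n-1}(x)\notin U$.
\end{theorem}

\begin{prop}\label{distortion}
Let $f$ be admissible.
\begin{enumerate}[\upshape(i)]
\item Only finitely many periodic points have a parabolic side.
\item Suppose that $F$ contains all of them. For each compact arc $J\subset\T\setminus F$ there is $C$ such that every inverse branch $\Psi$ on $J$ satisfies
\[
|\log\Psi'(x)-\log\Psi'(y)|\le C|x-y|^\alpha,\qquad x,y\in J.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Write $\osc(\Psi,J)$ for the oscillation of $\log\Psi'$ on $J$. Let $V$ be an arc avoiding $F$, and suppose that $V_1,\dots,V_n=\Psi(V)$ are successive pullbacks of $V$ that are pairwise disjoint. For a subarc $J\subset V$ with pullbacks $J_k$, H\"older's inequality gives
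\[
\osc(\Psi,J)\le\sum_k\int_{J_k}|f''/f'|\lesssim\Big(\sum_k|J_k|\Big)^\alpha.
\]
The case $J=V$ shows that $|J_k|\asymp|V_k||J|/|V|$. Hence, for a constant $C_0$,
\begin{equation}\label{denjoy}
\osc(\Psi,J)\le C_0(|J|/|V|)^\alpha.
\end{equation}

\smallskip\noindent\textbf{Step 1: good cylinders.}
Let $V$ be a cylinder, and suppose that $V_1,\dots,V_{n-1}$ avoid $V$. Then $V_1,\dots,V_n$ are pairwise disjoint, since if $V_i$ meets $V_j$ with $i<j$, then $V_{j-i}$ meets $V$. If also $V_n\subset V$, we call $V_n$ a \emph{first return}. We call $V$ \emph{good} if all first returns have length at most $e^{-C_0}|V|/2$. By \eqref{denjoy}, the corresponding branches then satisfy $\Psi'\le1/2$, so periodic points in $V$ are hyperbolic. Cutting an arbitrary branch on $V$ at its returns to $V$ and summing a geometric series, we find that it satisfies \eqref{denjoy} with a larger constant.

\smallskip\noindent\textbf{Step 2: existence of good cylinders.}
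Let $a\in f^{-1}(F)\setminus F$, and let $V\subset U_a$ be a cylinder of order $m$ adjacent to $a$. We claim that $V$ is good if $m$ is large. Let $V'$ be a first return, $j$ the least index such that $V'$ meets $Y_j(a)$, and $l$ the least integer such that $f^l(a)$ is fixed. For $1\le i\le l+j$, the arc $f^i(V')$ lies in $\bigcup_{a'\in F}U_{a'}$ and so avoids $V$. Thus $f^{l+j}(V')$ is still a pullback of $V$, and has length at most $\varepsilon_m$. It meets the arc $Y_0$ at $f^l(a)$, so it lies in $Y_0\cup Y_1$. By \eqref{denjoy}, applied to each of these two arcs, the branch from $Y_0\cup Y_1$ to $Y_j(a)\cup Y_{j+1}(a)$ has bounded distortion. Therefore $|V'|\lesssim\varepsilon_m|Y_{j+1}(a)|\le\varepsilon_m|V|$, which proves the claim.

\smallskip\noindent\textbf{Step 3: conclusion.}
Fix a good cylinder on each side of each point of $f^{-1}(F)\setminus F$, and let $O$ be their union. Let $U$ be the union of $F$ and the cylinders of order $m$ adjacent to $F$. For large $m$ we have $f^{-1}(U)\setminus U\subset O\cup f^{-1}(F)$, and only orbits in $F$ stay in $U$ forever. Outside $U$, the map $f$ agrees with a $C^2$ covering, to which Theorem~\ref{mane} applies.

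A periodic orbit outside $F$ that meets $U$ must meet $O$, so it is hyperbolic. Periodic orbits that avoid $U$ are hyperbolic if their period is large. There are finitely many points of each period, and (i) follows.

For (ii), take $m$ so large that $U$ avoids $J$. It is enough to prove the estimate on a cylinder of order $m$ outside $U$. Each of its pullbacks lies in $U$ or avoids $U$, and we split a chain of pullbacks into at most three stages. While the chain avoids $U$, it contracts exponentially by Theorem~\ref{mane}, and the H\"older continuity of $\log f'$ gives the estimate. Let $V^*$ be the cylinder of order $m$ containing the last arc of this stage. The pullbacks of $V^*$ are pairwise disjoint up to and including the first one outside $U$, by the argument of Step~1. So \eqref{denjoy} controls the second stage. When the chain leaves $U$ it enters $O$, and Step~1 controls the rest. The branches in the first two stages have bounded derivative, so the three estimates add up.
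\end{proof}

From now on we assume that $F$ and $h(F)$ satisfy the hypothesis of Proposition~\ref{distortion}(ii) for $f$ and $g$. We use the arcs $h(Y_n)$ as fundamental arcs for $g$, with $y_n$ in place of $x_n$. At periodic points outside $F$, both maps are smooth and hyperbolic, so the two profiles are equal and linear. Each arc $Y_n\cup Y_{n+1}$ is a pullback of an arc $Y_0\cup Y_1$ at a fixed point. Hence
\begin{equation}\label{pairs}
\text{inverse branches on $Y_n\cup Y_{n+1}$ have uniformly bounded distortion,}
\end{equation}
and the same holds for $g$.

\subsection{The conjugacy near a periodic point}
Let $a\in F$ be fixed. Since $h$ sends $x_n$ to $y_n$, \eqref{orbits} gives $\varphi_a^\pm=\psi^\pm+O(1)$ for the first three types, and $\varphi_a^\pm\asymp\psi^\pm$ for the type $\PH$. For the type $\HP$ we have $s=n\log\lambda+O(1)$ on $Y_n$, so more precisely
\begin{equation}\label{HPasym}
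\varphi_a^\pm(s)=\frac1N\log s+\frac1N\log\frac{c^\pm N}{\log\lambda^\pm}+O(s^{-\gamma}).
\end{equation}
The iterates of $f$ and $g$ are one-sidedly $C^{1+\alpha}$. So, after decreasing $\gamma$, the expansion \eqref{HPasym} holds at every $\xi\in E$, with other constant terms. If $h$ is balanced, the limit $D(\xi)=\lim(\varphi_\xi^--\varphi_\xi^+)$ therefore exists, and \eqref{Dformula} holds. Moreover $D(\xi)=D(f(\xi))$ whenever $g$ is differentiable at $h(\xi)$, so $p(\xi)$ takes finitely many values.

\section{Obstructions to David extension}

\begin{lemma}[Length--area estimate]\label{lengtharea}
Let $H$ be a $p$-extension of a circle homeomorphism. There is $C$ with the following property. Let $a,b\in\R$, $S\ge C$, $S'\ge S+1$, and
\[
A=\{w:\Im w\ge0,\ \tau_1\le-\log|w-b|\le\tau_2\}.
\]
Suppose that for each $s\in[S,S']$, the part in $A$ of the curve $\theta\mapsto H(a+e^{-s+i\theta})$, $0\le\theta\le\pi$, has length at least $\ell$ in the metric $|dw|/|w-b|$. Then
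\[
\ell^2\log\frac{S'+C}{S+\frac12+C}\le\frac{2\pi^2}{p}(\tau_2-\tau_1).
\]
\end{lemma}
\begin{proof}
Let $X$ be $H$ in logarithmic coordinates, and let $k(s)$ be the mean of $K_X(s,\cdot)$ over $[0,\pi]$. By Jensen's inequality, $\int e^{pk(s)-2s}\,ds$, taken over large $s$, is bounded independently of $a$. So if $C$ is large, then $k(s)\le2(s+C)/p$ for all $s\ge C$ outside a set of measure $1/2$. For a.e.\ $s\in[S,S']$, the map $X(s,\cdot)$ is locally absolutely continuous, and the Cauchy--Schwarz inequality gives
\[
\ell^2\le\pi k(s)\int_0^\pi J_X\,\mathbf 1_A(X)\,d\theta.
\]
Divide by $k(s)$, integrate in $s$, and use that $A$ has area $\pi(\tau_2-\tau_1)$.
\end{proof}

Take $b=h(a)$, $S'=2S$, $\tau_1=\min_\pm\varphi_a^\pm(S)$, and $\tau_2=\max_\pm\varphi_a^\pm(2S)$. The lemma shows that if $h$ has a David extension, then for some $C$, all $a\in\R$, and all $S\ge C$,
\begin{equation}\label{shear}
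\min_{[S,2S]}|\varphi_a^+-\varphi_a^-|^2\le C\big(\max_\pm\varphi_a^\pm(2S)-\min_\pm\varphi_a^\pm(S)\big).
\end{equation}

\begin{prop}\label{necessary}
If $h$ has a $p$-extension, then $h$ is balanced, no side has type $\PH$, and $p\le p(\xi)$ for all $\xi\in E$.
\end{prop}
\begin{proof}
Suppose that $a^+$, say, has type $\PH$. The semicircles centered at $a+4x$ with radii in $[x,4x]$ join $[a,a+3x]$ to $[a+5x,a+8x]$. Apply Lemma~\ref{lengtharea} to them, with $b=h(a)$, $\tau_1=\varphi_a^+(-\log5x)$, $\tau_2=\varphi_a^+(-\log3x)$, and $\ell=\tau_2-\tau_1$. We get $\tau_2-\tau_1\lesssim\log(1/x)$. Summing over a geometric sequence of values of $x$ gives $\varphi_a^+(s)=O(s^2)$, which contradicts $\varphi_a^+\asymp e^{Ns}$.

So all profiles are linear or logarithmic. Suppose that $\psi^+\ne\psi^-$ at $a$. If one of them is linear, the left side of \eqref{shear} is comparable to $S^2$ and the right side is $O(S)$. If both are logarithmic, the left side is comparable to $\log^2S$ and the right side is $O(\log S)$. Both cases are impossible.

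Finally, let $\xi\in E$ and $L=(\pi^2+D(\xi)^2)^{1/2}$. Use the lemma at $\xi$ and $h(\xi)$, with $\tau_1=\min_\pm\varphi_\xi^\pm(S)-L$ and $\tau_2=\max_\pm\varphi_\xi^\pm(S')+L$. The image of a semicircle joins $\varphi_\xi^+(s)$ to $\varphi_\xi^-(s)+i\pi$. If it leaves $A$, its length in $A$ is at least $L$. Otherwise this length is at least the distance between its endpoints, which tends to $L$. So we may take $\ell=L-\varepsilon$ once $S$ is large. As $S'\to\infty$ we have $\tau_2-\tau_1\sim N^{-1}\log S'$, whence $(L-\varepsilon)^2\le2\pi^2/(pN)$. Letting $\varepsilon\to0$ gives $p\le p(\xi)$.
\end{proof}

\section{David extensions with the sharp exponent}

In this section we assume that $h$ is balanced and that no side has type $\PH$.

\subsection{Local estimates near hyperbolic and parabolic points}

\begin{lemma}\label{local}
Let $a\in F$, and let $I\subset U_a$ be an arc containing $a$ or a fundamental arc. Fix $M>1$. If $a\notin E$, then $\omega_M(I)\lesssim1$. If $a\in E$, then $\dist(a,I)\lesssim|I|$ and $\omega_M(I)\lesssim\log(2/|I|)$. The constants depend on $M$.
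\end{lemma}
\begin{proof}
Let $w$ be the function equal to $|h(Y_n)|/|Y_n|$ on each fundamental arc $Y_n$ at $a$. We claim that
\begin{equation}\label{weight}
|h(I')|\asymp\int_{I'}w\qquad\text{for arcs $I'\subset I$ with $|I'|\ge|I|/M$}.
\end{equation}
Consecutive fundamental arcs have comparable lengths, and so do their images. This proves \eqref{weight} if $I'$ contains $a$ or a fundamental arc. Otherwise $I'\subset Y_n\cup Y_{n+1}$ for some $n$. Then $I$ contains an arc $Y_j$ with $|j-n|\le2$, so $|I'|\gtrsim|Y_n|$. By \eqref{pairs}, an iterate of $f$ maps $I'$ with bounded distortion to a subarc of $Y_0\cup Y_1$ of definite length. The $h$-image of that subarc has definite length too. Pulling back by $g$ gives $|h(I')|\asymp|h(Y_n)|$, and \eqref{weight} follows.

Let $x$ denote the distance from $a$. If $a\notin E$, the orbit of $a$ ends at a fixed point with profile $\mu s$ on both sides. By \eqref{orbits}, $w\asymp x^{\mu-1}$ on both sides of $a$. This weight is doubling, so $\omega_M(I)\lesssim1$.

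If $a\in E$, then $|Y_n|$ is comparable to its distance from $a$, so $\dist(a,I)\lesssim|I|$. Now $w\asymp x^{-1}(\log(1/x))^{-1-1/N}$ on both sides. With $L=\log(2/|I|)$, we obtain $\int_Iw\lesssim L^{-1/N}$ and $\int_{I'}w\gtrsim L^{-1-1/N}$. Hence $\omega_M(I)\lesssim L$.
\end{proof}

\subsection{The elevator}
For $\xi\in E$, let $n(\xi)\ge0$ be the first time at which its orbit lies in $F$, and let $a$ be the point reached. Let $\Psi_\xi$ be the inverse branch of $f^{n(\xi)}$ on $U_a$ that takes $a$ to $\xi$. Put $U_\xi=\Psi_\xi(U_a)$ and $r_\xi=|U_\xi|$. If $\xi\notin F$, the first step of this branch is $C^2$ and lands in one of finitely many compact arcs avoiding $F$. So by Proposition~\ref{distortion}, the functions $\log\Psi_\xi'$ are uniformly $\alpha$-H\"older on $U_a$. The same holds for the corresponding branches of $g$. We regard $E$ as a periodic subset of $\R$.

\begin{prop}\label{geometry}
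The following hold, with constants independent of $\xi$.
\begin{enumerate}[\upshape(i)]
\item $|\xi-\xi'|\gtrsim\min\{r_\xi,r_{\xi'}\}$ for distinct $\xi,\xi'\in E$. In particular, $\sum_{\xi\in E/\Z}r_\xi^{3/2}<\infty$.
\item For every interval $I$,
\[
\omega_4(I)\lesssim1+\sup\{\log^+(r_\xi/|I|):\xi\in E,\ \dist(\xi,I)\le C|I|\},
\]
where the supremum of the empty set is $0$.
\item Move $\xi$ and $h(\xi)$ to $0$, rescale the source by $1/r_\xi$, and rescale the target suitably. Then, with $N=N(\xi)$ and $D=D(\xi)$, for $s\ge C$ and $0<\ell\le1$,
\begin{gather}
\varphi^+(s)=\tfrac1N\log s+O(s^{-\gamma}),\qquad\varphi^-(s)=\tfrac1N\log s+D+O(s^{-\gamma}),\label{asym}\\
s^{-1}\exp(-C\log^2(2/\ell))\lesssim\varphi^\pm(s+\ell)-\varphi^\pm(s)\lesssim s^{-1}.\label{incr}
\end{gather}
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose that $n(\xi)\le n(\xi')=n$. The map $f^n$ sends $U_{\xi'}$ homeomorphically onto an arc containing only one point of $F$, and $f^n(\xi)\in F$. So $\xi\notin U_{\xi'}$, and bounded distortion gives $|\xi-\xi'|\gtrsim r_{\xi'}$. Consequently, $O(2^k)$ points of $E/\Z$ have $r_\xi\ge2^{-k}$.

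(ii) Choose a small $\eta>0$ such that every arc shorter than $\eta$ and within distance $\eta$ of a point $a\in F$ lies in $U_a$. Call an arc \emph{terminal} if its length is at least $\eta$ or if it satisfies the hypothesis of Lemma~\ref{local}. A non-terminal arc is either at distance at least $\eta$ from $F$, or contained in some $Y_j\cup Y_{j+1}$. By Proposition~\ref{distortion} and \eqref{pairs}, inverse branches of $f$ on such an arc have bounded distortion, and so do those of $g$ on its $h$-image.

Let $n\geq0$ be the least integer such that $I_n=f^n(I)$ is terminal. If $n\ge1$, we apply the preceding remark to $I_{n-1}$ and use that $f$ and $g$ are locally bi-Lipschitz. We find that $f^n$ and $g^n$ have bounded distortion on $I$ and $h(I)$. Thus $\omega_4(I)\lesssim\omega_M(I_n)$ for a fixed $M$.

The right side is bounded if $|I_n|\ge\eta$, by the uniform continuity of $h^{-1}$. By Lemma~\ref{local} it is also bounded if $I_n\subset U_a$ with $a\notin E$. Suppose then that $I_n\subset U_a$ with $a\in E$. Let $\xi$ be the image of $a$ under the branch on $U_a$ that takes $I_n$ to $I$. If $n\ge1$, then $f^{n-1}(\xi)\notin F$, since otherwise $I_{n-1}$ would be terminal. So $n=n(\xi)$ and the branch is $\Psi_\xi$. Its distortion is bounded, so $|I_n|\asymp|I|/r_\xi$ and $\dist(\xi,I)\lesssim|I|$. Lemma~\ref{local} now gives (ii).

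(iii) The expansions \eqref{asym} hold at the finitely many points of $E\cap F$. They pass to $\xi$ with uniform errors, after decreasing $\gamma$, by the H\"older estimates for $\Psi_\xi$ and for the corresponding branch of $g$.

For \eqref{incr}, note that (ii) gives $\omega_4(J)\lesssim\log(2/|J|)$ for every arc $J$. Doubling $J$ repeatedly, we obtain
\[
|h(J)|\gtrsim\exp(-C\log^2(2/|J|)).
\]
The interval that corresponds to $[s,s+\ell]$ is mapped by $\Psi_\xi^{-1}$ into a bounded number of arcs $Y_n$, with $n\asymp s$. Since $|h(Y_n)|\asymp y_n/n$, the upper bound follows. The image covers a proportion $\gtrsim\ell$ of one of these arcs. Mapping that arc forward to $Y_0$ and using the last display gives the lower bound.
\end{proof}

\subsection{Surgery near the points of $E$}
Let $S$ be a large constant, and put
\[
\delta(s)=(\log s)^{-4},\qquad\sigma_\xi=S+\log\log(3/r_\xi),
\]
\[
W_\xi=\{\xi+r_\xi e^{-s+i\theta}:s>\sigma_\xi,\ \delta(s)<\theta<\pi-\delta(s)\}.
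\]
The opening angle of $W_\xi$ tends to $\pi$ at the tip. This is what allows us to reach the exponent $p_*$ itself.

\begin{lemma}\label{disjoint}
If $S$ is large, the closures of the regions $W_\xi$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $z\in\overline{W_\xi}\cap\overline{W_{\xi'}}$ with $\xi\ne\xi'$ and $r_{\xi'}\le r_\xi$, and let $L=\log(3/r_{\xi'})$. Then $|z-\xi'|\le e^{-S}r_{\xi'}/L$. By Proposition~\ref{geometry}(i), $|z-\xi|\gtrsim r_{\xi'}$, so the coordinate $s$ of $z$ in $W_\xi$ is $O(L)$. Hence $\Im z\gtrsim r_{\xi'}\delta(s)\gtrsim r_{\xi'}/L$, a contradiction for large $S$.
\end{proof}

\begin{prop}[Surgery]\label{surgery}
If $S$ is large, then for each $\xi\in E$ there is a homeomorphism $H_\xi\colon\overline{W_\xi}\to H_0(\overline{W_\xi})$ that equals $H_0$ on $\partial W_\xi$, is locally Lipschitz away from $\xi$, and satisfies
\[
K_{H_\xi}\le\sigma_\xi^{C}\quad\text{for $s\le\sigma_\xi^2$},\qquad
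K_{H_\xi}\le\frac{2s}{p(\xi)}\Big(1-\frac{c_0}{\log^3s}\Big)\quad\text{for $s\ge\sigma_\xi^2$}.
\]
The constants $C,c_0>0$ do not depend on $\xi$.
\end{prop}
\begin{proof}
We use the normalization of Proposition~\ref{geometry}(iii) and logarithmic coordinates at $0$. Let $X_0=\tau+i\Theta$ be $H_0$ in these coordinates. Write $z=x+iy=e^{-s+i\theta}$, $I=[x-y,x+y]$, and $q=N^{-1}\log s$. All estimates below are for large $s$ and are uniform in $\xi$.

\smallskip\noindent\textbf{Step 1: the Beurling--Ahlfors extension.}
By \eqref{asym}, $|H_0(z)|\lesssim s^{-1/N}$. If $x\ge0$, then $u+v\ge h(x+y/2)/2\gtrsim s^{-1/N}$. If $x\le0$, the same bound holds for $v-u$. Thus
\begin{equation}\label{X0a}
\Re X_0=q+O(1).
\end{equation}
Suppose that $\delta/2\le\theta\le\pi-\delta/2$. Then $I$ contains an interval of length $y/2$ at distance $\asymp|z|$ from $0$, so \eqref{incr} gives $s^{-2}\lesssim|h(I)|/|H_0(z)|\lesssim1$. By Lemma~\ref{BAlemma}, $\|DX_0\|\asymp|z||h(I)|/(y|H_0(z)|)$. By Proposition~\ref{geometry}(i), every $\xi'\in E$ within distance $C|I|$ of $I$ has $r_{\xi'}\le r_\xi$, so part (ii) gives $K_{X_0}\lesssim s$. Therefore
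\begin{equation}\label{X0b}
\|DX_0\|+\|(DX_0)^{-1}\|\le s^C\qquad\text{for }\delta/2\le\theta\le\pi-\delta/2.
\end{equation}

Next consider the lateral curve $\theta=\delta(s)$, and write $X_0=\tau_0(s)+i\Theta_0(s)$ on it. Here \eqref{incr} gives $s^{-1-o(1)}\le|h(I)|/h(x)\lesssim s^{-1}$. Since $|H_0(z)-h(x)|\le2|h(I)|$, we have
\[
\tau_0=q+O(s^{-\gamma}),\qquad0<\Theta_0\lesssim s^{-1}.
\]
Along the curve, $dx/ds=-(1+o(1))x$ and $dy/ds=o(x)$. By Lemma~\ref{BAlemma}, we get $du/ds=-(1+o(1))xu_x$ and $|dv/ds|\le(1+o(1))xu_x$. Dividing by $H_0(z)=(1+o(1))h(x)$ yields
\[
\tau_0'=(1+o(1))\frac{x|h(I)|}{2y\,h(x)}=s^{-1+o(1)},\qquad|\Theta_0'|\le2\tau_0'.
\]
So the image of this curve is the graph $\Theta=\Gamma^+(\tau)$ of a $2$-Lipschitz function with $0<\Gamma^+(\tau)\lesssim e^{-N\tau}$. The other lateral curve is mapped in the same way to a graph $\Theta=\pi-\Gamma^-(\tau)$, with $q+D$ in place of $q$. Let $\Sigma$ be the closed region between the two graphs.

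\smallskip\noindent\textbf{Step 2: a nearly extremal map.}
We construct an embedding $G$ of the region $\{s\ge s_0,\ \delta\le\theta\le\pi-\delta\}$ into $\Sigma$ that agrees with $X_0$ on the lateral curves. Here $s_0$ is a large constant, chosen before $S$. Put $B(\tau)=e^{-\gamma N\tau}$, so that $\Gamma^\pm=o(B)$.

In the layer $\theta=(1+t)\delta(s)$, $0\le t\le1$, define $G=\tau+i\Theta$ by
\[
\tau=(1-t)\tau_0(s)+tq,\qquad\Theta=(1-t)\Gamma^+(\tau)+tB(\tau).
\]
This is injective, with image between the graphs of $\Gamma^+$ and $B$. In the variables $(s,t)$ its Jacobian is $\tau_s(B-\Gamma^+)=s^{-1-\gamma+o(1)}$, and its partial derivatives are $O(s^{-\gamma})$. The change from $(s,\theta)$ to $(s,t)$ has dilatation $s^{o(1)}$. Hence $K_G\le s^{1-\gamma+o(1)}$ in the layer. We treat the layer along the other lateral curve symmetrically, with $q+D$ in place of $q$.

In the middle part $2\delta\le\theta\le\pi-2\delta$, put $\vartheta=\pi(\theta-2\delta)/(\pi-4\delta)$ and $\kappa=D/\pi+i$, and define
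\[
X(q,\vartheta)=q+\kappa\vartheta+\frac{\kappa^2\sin\vartheta}{q^2}-\frac{2\kappa|\kappa|^2}{q^3}\Big(\frac{2\vartheta}{\pi}+\cos\vartheta-1\Big).
\]
Then $X(q,0)=q$ and $X(q,\pi)=q+D+i\pi$. As $X$ is $C^1$-close to an invertible linear map, it embeds a half-strip into the strip $0\le\Theta\le\pi$, and it covers all points with large $\tau$. Differentiation gives
\[
\frac{X_q}{X_\vartheta}=\frac1\kappa-\frac{\cos\vartheta}{q^2}-\frac{2\kappa\sin\vartheta}{q^3}+\frac{2\bar\kappa}{q^3}\Big(\frac2\pi-\sin\vartheta\Big)+O(q^{-4}).
\]
Since $\Im\kappa=1$, it follows that
\[
-\Im\frac{X_q}{X_\vartheta}=\frac1{|\kappa|^2}+\frac4{\pi q^3}+O(q^{-4}).
\]
In the variables $(s,\vartheta)$ we have $X_s=X_q/(Ns)$, and the Jacobian of $X$ equals $-|X_\vartheta|^2\Im(X_q/X_\vartheta)/(Ns)$. So the dilatation is at most
\[
\frac{|X_s|^2+|X_\vartheta|^2}{J_X}\le N|\kappa|^2s\Big(1-\frac{2c_0}{\log^3s}\Big)
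\]
for some $c_0>0$. Note that $N|\kappa|^2=2/p(\xi)$. We let $G$ be $X$ followed by the map
\[
\tau+i\Theta\mapsto\tau+i\big(B(\tau)+(1-2B(\tau)/\pi)\Theta\big).
\]
This agrees with the definitions in the two layers along the common curves. The last map has dilatation $1+O(s^{-\gamma})$, and the change from $(s,\theta)$ to $(s,\vartheta)$ has dilatation $1+O(\log^{-4}s)$. Hence $K_G$ satisfies the second bound of the proposition in all three parts.

The three parts have images with disjoint interiors, so $G$ is an embedding. It covers all points of $\Sigma$ with large $\tau$. The formulas also show that $G$ satisfies \eqref{X0a} and \eqref{X0b} on its domain.

\smallskip\noindent\textbf{Step 3: joining the two maps.}
Write $\sigma=\sigma_\xi$ and $Q=\{\sigma\le s\le\sigma^2,\ \delta\le\theta\le\pi-\delta\}$. This region is $\sigma^C$-bi-Lipschitz equivalent to the unit square. Both $X_0$ and $G$ are $\sigma^C$-Lipschitz on $Q$, and we claim that they are $\sigma^C$-bi-Lipschitz.

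For $X_0$, pull back the segment joining the images of two points of $Q$. The resulting path either leaves the $\sigma^{-1}$-neighborhood of $Q$ or joins the two points within it. Since \eqref{X0b} holds in that neighborhood, and $Q$ has diameter at most $2\sigma^2$, the claim follows. For $G$, two points of $G(Q)$ can be joined in $\Sigma$ by a path of length comparable to their distance, along which $\tau$ stays between its end values. By \eqref{X0a} for $G$, this path lies in the image of $\{s\lesssim\sigma^2\}$, where $\|DG^{-1}\|\le\sigma^C$.

Define a map on $\partial Q$ to be $X_0$ on the side $s=\sigma$, $G$ on the side $s=\sigma^2$, and their common value on the lateral sides. By \eqref{X0a}, the images of the first two sides are at distance at least $1$. Any other pair of points lies in a set on which the map is $X_0$, or in one on which it is $G$. So the map is $\sigma^C$-bi-Lipschitz, and by Theorem~\ref{DP} it has a $\sigma^C$-bi-Lipschitz extension to $Q$, with a larger $C$.

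Let $H_\xi$ be this extension on $Q$, and $G$ for $s\ge\sigma^2$. By \eqref{X0a}, the Jordan domain $H_0(W_\xi)$ coincides with the interior of $\Sigma$ where $\tau>N^{-1}\log\sigma+C$. Hence the $G$-image of the side $s=\sigma^2$ is a crosscut of this domain. The map $G$ takes the part $s\ge\sigma^2$ onto one of the two resulting pieces, and the extension takes $Q$ onto the other. So $H_\xi$ is a homeomorphism. It preserves orientation because it equals $H_0$ on the boundary.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Let $H$ be $H_\xi$ on each $W_\xi$, chosen periodically, and $H_0$ elsewhere. The closures of the regions are disjoint, and in each period only finitely many of the regions or their images have diameter above a given size. So $H$ is a homeomorphism of the closed half-plane that extends $h$ and is locally Lipschitz in the interior. For $y\ge1$ it equals $H_0$ and has bounded dilatation. Thus it descends to a homeomorphism of $\overline\D$ of class $W^{1,1}_{\rm loc}(\D)$.

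Let $z=x+iy$ lie outside all the regions. By Lemma~\ref{BAlemma} and Proposition~\ref{geometry}(ii), either $K_H(z)\lesssim1$, or there is $\xi\in E$ with $|x-\xi|\lesssim y\le r_\xi$ and $K_H(z)\lesssim1+\log(r_\xi/y)$. In the second case $z$ lies in a fixed cone at $\xi$ but not in $W_\xi$. For large $S$ this forces $y\gtrsim r_\xi e^{-\sigma_\xi}$, so $K_H(z)\lesssim\sigma_\xi$. The points associated with a given $\xi$ fill an area $O(r_\xi^2)$. If $E\neq\emptyset$, Proposition~\ref{surgery} therefore gives
\[
\int_{[0,1]^2}e^{p_*K_H}\lesssim1+\sum_{\xi\in E/\Z}r_\xi^2\Big(\exp(C\sigma_\xi^C)+\int_S^\infty\exp\Big(-\frac{2c_0s}{\log^3s}\Big)\,ds\Big).
\]
Since $\exp(C\sigma_\xi^C)\lesssim r_\xi^{-1/2}$, the sum converges by Proposition~\ref{geometry}(i). So $H$ is a $p_*$-extension. If $E=\emptyset$, then $H=H_0$ is quasiconformal and $h$ is quasisymmetric.

This proves (ii)$\Rightarrow$(i) in Theorem~\ref{A}, and Proposition~\ref{necessary} gives the converse. Proposition~\ref{geometry}(ii) gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is the theorem of \cite{CCH,Zak} quoted in the introduction. If $h$ is quasisymmetric, then Proposition~\ref{necessary} applies to both $h$ and $h^{-1}$, so $h$ is balanced with linear profiles. This completes Theorem~\ref{A}. Under the hypothesis of Theorem~\ref{B} we have $E\ne\emptyset$, and the theorem follows from the construction above and Proposition~\ref{necessary}.\qed

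\section{Conformal welding}

\subsection{Balanced conjugacies}
We follow the scheme of \cite[Section 5]{LMMN}, which factors $h$ through a power map. Here the intermediate map has to be adapted to $h$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{C}]
Let $d$ be the degree of $f$, and let $k$ conjugate $x\mapsto dx$ to $f$. We modify $x\mapsto dx$ in small one-sided neighborhoods of the fixed points in $F_0=k^{-1}(F)$. The new map $f_0$ is smooth with $f_0'>1$ off $F_0$, and is unchanged on $F_0$. On each side of such a fixed point we may prescribe its germ to be $\lambda x$ or $x+x^{N+1}$. We use the multiplier or the order of $f$ on the corresponding side, except at points of type $\PH$, where we use the multipliers of $g$.

The map $f_0$ lengthens every short arc, so it is expansive, and hence admissible. The limit $\chi=\lim d^{-n}f_0^n$ of lifts conjugates $f_0$ to $x\mapsto dx$ and fixes $F_0$ pointwise. Then $h_1=k\circ\chi$ and $h_2=h\circ h_1$ conjugate $f_0$ to $f$ and to $g$.

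At a fixed point in $F_0$ that does not correspond to the type $\PH$, the profiles of $h_1$ equal $s$, and those of $h_2$ are those of $h$. At the other fixed points in $F_0$, the profiles of $h_2$ equal $s$, and both profiles of $h_1$ equal $N_f^{-1}\log s$, because $h$ is balanced. At the remaining periodic points all three maps are smooth and hyperbolic. By Theorem~\ref{A}, $h_1$ and $h_2$ have David extensions.

Let $G_1$ be such an extension of $h_1$ to $\D$. Let $G_2$ be an extension of $h_2$ to the exterior of $\D$, obtained by reflection. By Theorem~\ref{david}, there is a David homeomorphism $G$ of the sphere with the Beltrami coefficient of $G_1$ inside the circle and that of $G_2$ outside. The maps $H_j=G\circ G_j^{-1}$ are conformal, and $H_2^{-1}\circ H_1=h_2\circ h_1^{-1}=h$. The welding curve is the image of the circle under $G$, so it is conformally removable.
\end{proof}

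\subsection{Unbalanced conjugacies}

\begin{proof}[Proof of necessity in Theorem~\ref{C}]
Suppose that $h=H_2^{-1}\circ H_1$ and that $\psi^+\ne\psi^-$ at a fixed point $a\in F$. We may assume that $z_0=H_1(a)$ is finite. The function $\log\log(1/|z-z_0|)$ has finite Dirichlet integral near $z_0$. Pull it back by $H_1$ and $H_2$, and use logarithmic coordinates at $a$ and $h(a)$, after a reflection in the second case. We obtain continuous functions $u_1,u_2$ on a closed half-strip, with finite Dirichlet integrals, that tend to $+\infty$ at the end. Their boundary values agree at points that correspond under $h$. Let $A_j(s)$ be the mean of $u_j$ over $[s,s+1]\times[0,\pi]$. We claim that for $\psi=\psi^\pm$,
\begin{equation}\label{link}
\int^\infty|A_1(s)-A_2(\psi(s))|^2\min\{1,\psi'(s)\}\,ds<\infty.
\end{equation}

Let $\nu$ be the measure that corresponds to Lebesgue measure under the conjugacy of $f$ with $x\mapsto dx$. As $f$ is Lipschitz and multiplies the measure of short arcs by $d$, we have $\nu(J)\lesssim|J|^\beta$ for some $\beta\in(0,1]$. The same holds for $h_*\nu$. Let $\nu_n$ be the normalized restriction of $\nu$ to $Y_n$, on the chosen side of $a$. By \eqref{pairs}, $\nu_n(J)\lesssim(|J|/|Y_n|)^\beta$, and similarly for $h_*\nu_n$. Put $w_n=1$ for the type $\HH$ and $w_n=1/n$ otherwise, and let $m=\sum w_n\nu_n$, summed over large $n$.

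In the coordinate $s$, the arc $Y_n$ has length $\asymp1$ on a hyperbolic side and $\asymp1/n$ on a parabolic side. It follows that $m(J)\lesssim|J|^\beta$ for intervals $J$ of length at most $1$ in this coordinate. The measure $h_*m$ has the same property in the other strip.

For a boundary point $\zeta$ of the strip with coordinate $s$, let $M_j(\zeta)$ be the supremum of $|u_j(\zeta)-A_j(s')|$ over $|s'-s|\le C$. Let $B_k(\zeta)$ be the part of the strip within distance $C'2^{-k}$ of $\zeta$, where $C'$ is large. The Poincar\'e and Cauchy--Schwarz inequalities give
\[
M_j(\zeta)^2\lesssim\Big(\sum_{k\ge0}\|\nabla u_j\|_{L^2(B_k(\zeta))}\Big)^2\lesssim\sum_{k\ge0}2^{\beta k/2}\int_{B_k(\zeta)}|\nabla u_j|^2.
\]
By Fubini's theorem, $M_1\in L^2(m)$ and $M_2\in L^2(h_*m)$.

Put $s_n=-\log x_n$ and $t_n=-\log y_n$. Divide the graph $t=\psi(s)$ into the pieces $s\in[s_n,s_{n+1}]$, or $t\in[t_n,t_{n+1}]$ for the type $\PH$. By \eqref{orbits}, the $n$-th piece lies within bounded distance of $(s_n,t_n)$, and has mass $O(w_n)$ for the measure $\min\{1,\psi'\}\,ds$. On this piece,
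\[
|A_1(s)-A_2(t)|\le M_1(\zeta)+M_2(h(\zeta))\qquad\text{for all }\zeta\in Y_n.
\]
Squaring, averaging over $\nu_n$, and summing over $n$ proves \eqref{link}.

We may assume that $\psi^+>\psi^-$ for large $s$. Each of the maps $(\psi^-)^{-1}\circ\psi^+$ and $\psi^+\circ(\psi^-)^{-1}$ is linear with slope greater than $1$, a power with exponent greater than $1$, an exponential, or a double exponential. So both have derivative at least some $\Lambda>1$ for large arguments. Fix a large $S$, and for $\sigma_0\in[S,S+1]$ define
\[
\tau_k=\psi^+(\sigma_k),\qquad\sigma_{k+1}=(\psi^-)^{-1}(\tau_k).
\]
The derivatives of $\sigma_k$ and $\tau_k$ with respect to $\sigma_0$ are $\gtrsim\Lambda^k$. Changing variables in \eqref{link}, we get
\[
\int_S^{S+1}\big(|A_1(\sigma_k)-A_2(\tau_k)|^2+|A_1(\sigma_{k+1})-A_2(\tau_k)|^2\big)\,d\sigma_0\lesssim\Lambda^{-k}.
\]
Hence $\sum_k|A_1(\sigma_{k+1})-A_1(\sigma_k)|<\infty$ for a.e.\ $\sigma_0$. This contradicts $A_1(\sigma_k)\to\infty$.
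\end{proof}

\section{Necessity of the standing assumptions}

In both examples $f$ is the doubling map. The conjugacy has no David extension, although no periodic point is asymmetric or passes from parabolic to hyperbolic.

\begin{example}[A flat neutral point]
Let $g$ be an odd $C^\infty$ covering of degree $2$, with $g'>1$ off $0$ and $g(x)=x+\operatorname{sgn}(x)e^{-1/|x|}$ near $0$. It is expansive and satisfies (A1), but not (A2). For every $N$, a backward orbit converging to $0$ satisfies $y_{n+1}^{-N}-y_n^{-N}\to0$. Hence $\varphi_0^\pm(s)=o(\log s)$. Suppose that $h$ had a David extension. We apply Lemma~\ref{lengtharea} as in the last part of the proof of Proposition~\ref{necessary}, with $\ell=L=\pi$. This gives $\log S'=o(\log S')$, which is absurd.
\end{example}

\begin{example}[Break points with infinite orbits]
Let $g_0$ be the piecewise linear covering of degree $2$ that fixes $0$ and has slope $3$ on $[0,1/3]$ and slope $3/2$ on $[1/3,1]$. Put $g_t=g_0+t$. The conjugacy $h_t=(\lim2^{-n}g_t^n)^{-1}$ from $f$ to $g_t$ depends continuously on $t$. The lift $g_t^n(0)$ increases in $t$ with slope at least $(3/2)^{n-1}$, so the parameters for which $0$ is periodic are dense.

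For such a parameter, $g_t$ is admissible. The point $1/3$ is not on the cycle of $0$, because it has the same image as $0$. So the two multipliers at $0$ differ by a factor $2$, and $h_t$ violates \eqref{shear} for every $C$. It follows that the closed set of parameters satisfying \eqref{shear} with a given $C$ is nowhere dense. By Baire's theorem, $h_t$ has no David extension for a residual set of $t$.

On the other hand, $g_t^n(0)-g_t^m(0)$ is strictly increasing in $t$ for $n>m$. So the break points are preperiodic for only countably many $t$. For all other $t$, the map $g_t$ is linear and expanding near each periodic orbit, and all profiles of $h_t$ are balanced and linear.
\end{example}

\end{document}
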